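\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\amt}{\mathsf{AMT}}
\newcommand{\fip}{\mathsf{FIP}}
\newcommand{\dom}{\mathsf{DOM}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\tg}{tag}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The Erd\H{o}s-Moser theorem and the busy beaver]
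{Dominating the Erd\H{o}s-Moser theorem\\ by the busy beaver function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patey showed that the Erd\H{o}s-Moser theorem ($\emo$), the cohesiveness
principle ($\coh$) and weak K\"onig's lemma do not together imply the atomic model
theorem, by building a common $\omega$-model whose functions are all dominated by
one $\Delta^0_2$ function. We prove that the dominating function can be taken to
be the busy beaver function. The three principles therefore have a common
$\omega$-model in which every set is array computable, and this gives the optimal
number of mind changes for a dominating function. We also build an $\omega$-model
of $\coh$ whose Turing degrees form a chain of order type $\omega$. It follows
that $\coh$ does not imply the finite intersection principle, which answers a
question of Patey.
\end{abstract}

\maketitle

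\section{Introduction}

Reverse mathematics compares theorems by asking which of them imply which others
over the base theory $\rca$. Most non-implications are proved with
\emph{$\omega$-models}. An $\omega$-model of $\rca$ is the same thing as a Turing
ideal, that is, a non-empty collection of sets closed under join and downward
closed under Turing reducibility. One measure of the strength of a principle is
then the rate of growth of the functions that its $\omega$-models must contain.
We study this measure for two consequences of Ramsey's theorem for pairs, in the
presence of weak K\"onig's lemma ($\wkl$), which says that infinite binary trees
have infinite paths.

\subsection{Cohesiveness}

Cholak, Jockusch and Slaman~\cite{CJS} used cohesive sets to reduce Ramsey's
theorem for pairs to its stable case.

\begin{definition}[Cohesiveness]
$\coh$ asserts that for every sequence of sets $R_0,R_1,\dots$ there is an
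infinite set which, for each $i$, is almost contained in $R_i$ or in its
complement. $\dom$ asserts that for every set $Z$ some function dominates all
$Z$-computable functions.
\end{definition}

The second principle is studied in~\cite{HJS}. Let $Y\geq_T Z$. By
Martin~\cite{Martin}, $Y$ computes a function dominating all $Z$-computable
functions if and only if $Y'\geq_T Z''$. By Jockusch and Stephan~\cite{JSt}, if
$Y'$ has PA degree relative to $Z'$, then $Y$ computes a solution to every
$Z$-computable instance of $\coh$. Hence every $\omega$-model of $\dom$
satisfies $\coh$.

\subsection{The Erd\H{o}s-Moser theorem}

\begin{definition}[Erd\H{o}s-Moser theorem]
A \emph{tournament} is an irreflexive relation $R$ which holds of exactly one of
$(x,y)$ and $(y,x)$ whenever $x\neq y$. A set is \emph{transitive} if the
restriction of $R$ to it is transitive. $\emo$ asserts that every tournament on
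$\omega$ has an infinite transitive set.
\end{definition}

Lerman, Solomon and Towsner~\cite{LST} separated $\emo$ from Ramsey's theorem for
pairs. Wang~\cite{Wang} then proved that $\coh\wedge\emo\wedge\wkl$ implies
neither the stable ascending descending sequence principle nor the stable thin
set theorem for pairs. Both of these imply the atomic model theorem ($\amt$) of
Hirschfeldt, Shore and Slaman~\cite{HSS}, according to which complete atomic
theories have atomic models. Patey~\cite{Patey} strengthened these separations by
showing that $\coh\wedge\emo\wedge\wkl$ does not imply $\amt$.

\subsection{Domination and genericity}

Say that a function \emph{dominates} an $\omega$-model if it dominates every
function in it. No $\Delta^0_2$ function dominates an $\omega$-model of $\amt$
(see \cite{HSS} and \cite[Section~1.3]{Patey}). Patey's proof builds an
$\omega$-model of $\coh\wedge\emo\wedge\wkl$ together with a $\Delta^0_2$
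function dominating it. It gives no computable bound on the number of mind
changes of that function.

Such a bound matters. A set is \emph{array computable}~\cite{DJS96} if the
functions it computes are all dominated by one $\omega$-c.e.\ function, that is,
by a function having a computable approximation with a computably bounded number
of changes. There are low sets which are not array computable~\cite{DJS90},
although the functions computed by a low set are dominated by one $\Delta^0_2$
function. So domination by an $\omega$-c.e.\ function is a strictly stronger
property of Turing ideals.

The \emph{busy beaver function} $\beta$ maps $m$ to the longest running time, on
input $0$, of a halting program with index below $m$ (and to $0$ if there is
none). Its natural approximation changes at most $m$ times at $m$.

\begin{theorem}[Main theorem]\label{thm:main}
There is an $\omega$-model of $\coh\wedge\emo\wedge\wkl\wedge\dom$ which is
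dominated by $\beta$. In particular, all its members are array computable.
\end{theorem}

This implies Patey's theorem, which our proof does not use. Since pb-generic sets
are not array computable~\cite{DJS96}, it also shows that these principles do not
imply the existence of a pb-generic set. We deduce in Corollary~\ref{cor:optimal}
exactly how many mind changes a dominating function needs.

The next level down is 1-genericity. Cholak, Downey and
Igusa~\cite[Theorem~5.8]{CDI} proved that the finite intersection principle
($\fip$) of Dzhafarov and Mummert~\cite{DM} is equivalent over $\rca$ to the
existence of a 1-generic set relative to each set. Cintioli~\cite{Cintioli}
recently extended this equivalence to the pairwise intersection principle.
Patey~\cite{Patey} ended his paper by asking whether $\coh$ implies $\fip$. The
answer is negative.

\begin{theorem}\label{thm:chain}
There is an initial segment $\mathbf{0}=\mathbf{d}_0<\mathbf{d}_1<\cdots$ of the
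Turing degrees such that $\mathbf{d}_{n+1}'\geq\mathbf{d}_n''$ for every $n$.
Consequently $\coh\wedge\dom$ implies neither the existence of two Turing
incomparable sets nor $\fip$ over $\rca$.
\end{theorem}

A degree like $\mathbf{d}_1$ is given by Cooper's jump inversion theorem for
minimal degrees~\cite{Cooper}. The closest result about whole chains is that of
Cai, Greenberg and McInerney~\cite{CGM}, in which each degree is diagonally
non-computable relative to the previous one.

We begin with cohesiveness and prove Theorem~\ref{thm:chain} in
Section~\ref{sect:coh}. The rest of the paper is independent of that section.
Section~\ref{sect:framework} introduces a strengthening of array computability
and shows that $\wkl$ and $\dom$ preserve it. Section~\ref{sect:em} does the same
for $\emo$, and Section~\ref{sect:combined} derives the main theorem.

\subsection{Definitions and notation}

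\emph{Strings, functions}. Finite objects are identified with their codes. We
write $\preceq$ and $\prec$ for the prefix relations. Two strings are
\emph{incompatible} if neither is a prefix of the other. ``Almost all'' means
``all but finitely many'', and $g$ \emph{dominates} $f$ if $f(n)\leq g(n)$ for
almost all $n$.

\emph{Computations}. $\Phi_0,\Phi_1,\dots$ is a standard list of the oracle
programs. Running times are positive, and the output and the oracle queries of a
halting computation are smaller than its running time.

\section{The weakness of cohesiveness over $\omega$-models}\label{sect:coh}

Let $U(2^e(2m+1))=\Phi^\emptyset_e(m)$, and let $\|y\|$ be the least $a$ such that
$U(a)=y$. For every partial computable $\psi$ we have $\|\psi(m)\|=O(m+1)$ on the
domain of $\psi$.

\begin{definition}
A set $Z$ is \emph{compressible} if every $Z$-computable function $f$ satisfies
$\|f(t)\|\leq 2^t$ for almost all $t$.
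\end{definition}

Computable sets are compressible. The notion is a form of c.e.\ traceability;
see~\cite{FGSW} for the link between traces and short descriptions.
Ishmukhametov~\cite{Ish} proved that c.e.\ traceable degrees have strong minimal
covers. We need a cover which is high over its base and is again compressible.

\begin{theorem}\label{thm:cover}
Let $Z$ be compressible. There is a function $X$ dominating all $Z$-computable
functions such that $Z\oplus X$ is compressible, and every $f\leq_T Z\oplus X$
satisfies $f\leq_T Z$ or $Z\oplus X\leq_T f$.
\end{theorem}

The proof is a splitting argument. The main idea is to arrange that the branch
taken at each splitting is a $U$-description of the next splitting. The
splittings can then be followed without access to $Z$.

\subsection{The forcing notion}

Fix a compressible set $Z$, and a (non-effective) sequence
$h_0\leq h_1\leq\cdots$ of $Z$-computable functions such that each $Z$-computable
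function is bounded by some $h_i$.

\begin{definition}
A \emph{condition} $c$ consists of non-empty $Z$-c.e.\ sets $D_i$ of
\emph{nodes}, reflexive and transitive $Z$-c.e.\ relations $\to_i$ on $D_i$, for
$i\in\omega$, and a partial $Z$-computable map which assigns to each $p\in D_0$
a \emph{stem} $\st(p)\in\omega^{<\omega}$, such that
\begin{itemize}
\item[(a)] $D_{i+1}\subseteq D_i$, and $p\to_{i+1}q$ implies $p\to_i q$;
\item[(b)] if $p\to_i q$, then $\st(p)\preceq\st(q)$ and $\st(q)(n)\geq h_i(n)$
whenever $|\st(p)|\leq n<|\st(q)|$;
\item[(c)] for every $p\in D_i$ there is $q\in D_{i+1}$ with $p\to_i q$ and
$|\st(q)|>|\st(p)|$.
\end{itemize}
No uniformity in $i$ is required. A condition $d$ \emph{extends} $c$ if every stem
of $d$ is a stem of $c$. We let $[c]$ be the set of those $X\in\omega^\omega$ all
of whose prefixes are prefixes of stems of $c$.
\end{definition}

In the \emph{initial condition}, each $D_i$ is $\omega^{<\omega}$, each node is
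its own stem, and $\to_i$ is the largest relation satisfying (b).

Given a condition $c$ and $p\in D_j$, the \emph{cone} $c[p,j]$ has as its $i$th
set of nodes $\{q\in D_{j+i}:p\to_j q\}$, with the restriction of $\to_{j+i}$.
By (a) and (c) it is a condition extending $c$. All its stems extend $\st(p)$ and
are at least $h_j$ beyond $\st(p)$.

\begin{lemma}\label{lem:dense}
For every condition $c$ and every functional $\Phi$, there is an extension $d$ of
$c$ with the following property. If $X\in[d]$ and $f=\Phi^{Z\oplus X}$ is total,
then either $f\leq_T Z$, or else $Z\oplus X\leq_T f$ and $\|f(n)\|\leq 2^n$ for
almost all $n$.
\end{lemma}

Fix $c$ and $\Phi$. For a node $p$ with a stem of length $\ell$, let
$\tg(p)=(Z\uh\ell)\oplus\st(p)$. Let $\out(p)$ be the longest string of the form
$\Phi^{\tg(p)}\uh n$ with $n\leq\ell$ whose values are each computed within
$\ell$ steps. We call it the \emph{output} of $p$.

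Suppose that for some $j$ and some $p\in D_j$, the nodes $q$ with $p\to_j q$ have
pairwise compatible outputs. Then $d=c[p,j]$ satisfies Lemma~\ref{lem:dense},
because $Z$ computes $f(n)$ by searching for such a $q$ with $|\out(q)|>n$. In the
next subsection we may therefore assume:
\begin{equation}\label{eq:split}
\text{for all $i$ and $p\in D_i$, there are $q,q'$ with $p\to_i q$, $p\to_i q'$
and incompatible outputs.}
\end{equation}

\subsection{Menus and fans}

\begin{definition}[Menu]
A \emph{menu of size $K\geq1$} is a list $\mu=(u_b,v_b)_{b\leq K}$ of pairs of
strings such that the $u_b$ are pairwise incompatible, have length at least $K$,
and satisfy $u_b\uh b=u_K\uh b$.

Let $a\leq K$. Suppose that $U(a)$ converges to a list whose $a$th entry is a menu
$(u'_b,v'_b)_{b\leq K'}$ with $u_a\preceq u'_b$ for all $b$. Then $\mu^a$ denotes
this menu. Otherwise $\mu^a$ is undefined.
\end{definition}

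The map $(\mu,a)\mapsto\mu^a$ is partial computable, with no oracle. Each $u'_b$
extends $u_a$ properly, since the $u'_b$ are incompatible. Note also that a string
of length $n$ which is a prefix of some $u_b$ is a prefix of some $u_b$ with
$b\leq n$.

\begin{definition}[Fan]
An \emph{$i$-fan} with \emph{base} $p$ and \emph{size} $K$ is a tuple
$s=(p;q_0,\dots,q_K)$ such that $p\to_i q_b$ for all $b$ and
$\mu(s)=(\out(q_b),\tg(q_b))_{b\leq K}$ is a menu. There is an \emph{$i$-move}
from $s$ to an $i$-fan $s'$ with base $p'$ if, for some $a\leq K$, we have
$q_a\to_i p'$ and $\mu(s')=\mu(s)^a$.
\end{definition}

For each $i$, the sets of $i$-fans and of $i$-moves are $Z$-c.e., and they
contain the $(i+1)$-fans and the $(i+1)$-moves respectively. For an $i$-move as
above, $p\to_i p'$ and $\st(p')$ is strictly longer than $\st(p)$.

Every $p\in D_i$ is the base of an $i$-fan of any given size $K\geq 1$. Indeed,
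put $p_0=p$. For $b<K$, apply \eqref{eq:split} to $p_b$ to get $q_b$ and $p_{b+1}$
with incompatible outputs, and put $q_K=p_K$. The outputs of $q_b$ and $q_K$ both
extend $\out(p_b)$, which has length at least $b$. Further applications of
\eqref{eq:split} make each output at least $K$ long.

So for each $i$ we can fix a $Z$-computable sequence of $i$-fans
$s^i_0,s^i_1,\dots$ such that $s^i_t$ has size $2^t$ and every $p\in D_i$ is the
base of infinitely many of them.

\begin{lemma}\label{lem:move}
Let $j\leq i+1$ and $k=\min(i,j)$. For almost all $t$, there is a $k$-move from
$s^i_t$ to some $s^j_{t'}$ with $t'>t$.
\end{lemma}
\begin{proof}
Write $s^i_t=(p;q_0,\dots,q_{2^t})$. For each $a\leq2^t$ there is $p'\in D_j$ with
$q_a\to_k p'$: take $p'=q_a$ if $j\leq i$, and use (c) if $j=i+1$. Hence $Z$ can
find a number $t'(t,a)>t$ such that the base of $s^j_{t'(t,a)}$ is such a $p'$.
Let $M(t)$ be the list of the menus $\mu(s^j_{t'(t,a)})$ for $a\leq2^t$.

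The function $M$ is total and $Z$-computable. As $Z$ is compressible, for almost
all $t$ there is $a\leq2^t$ with $U(a)=M(t)$. For this $a$ we have
$\mu(s^j_{t'(t,a)})=\mu(s^i_t)^a$.
\end{proof}

Choose $t_0<t_1<\cdots$ such that the conclusion of Lemma~\ref{lem:move} holds for
all $t\geq t_i$ and all $j\leq i+1$. Let $C_i=\{s^i_t:t\geq t_i\}$, and call
$s^0_{t_0}$ the \emph{root}. We now define $d$. In what follows, sequences of
moves are finite and may be empty.
\begin{itemize}
\item $D^*_i$ is the set of $i$-fans which can be reached from the root by
$0$-moves, and from which a member of $C_i$ can be reached by $i$-moves.
\item For $s,s'\in D^*_i$, we put $s\to^*_i s'$ if $s'$ can be reached from $s$
by $i$-moves.
\item The stem of a fan is the stem of its base.
\end{itemize}

\begin{lemma}
$d$ is a condition extending $c$.
\end{lemma}
\begin{proof}
For each $i$ the set $D^*_i$ and the relation $\to^*_i$ are $Z$-c.e., and (b) is
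inherited from $c$. Each member of $C_{i+1}$ has an $i$-move into $C_i$, which
gives (a).

For (c), let $s\in D^*_i$. By $i$-moves we first reach $C_i$. Using
Lemma~\ref{lem:move} repeatedly with $j=i$, we reach some $s^i_t$ with
$t\geq t_{i+1}$. Using it once with $j=i+1$, we reach a member of $C_{i+1}$. This
fan belongs to $D^*_{i+1}$, and its stem is longer than that of $s$. Finally, the
root belongs to $D^*_0$, so every $D^*_i$ is non-empty.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $X\in[d]$ be such that $f=\Phi^{Z\oplus X}$ is total. For each $m$, fix
$s_m\in D^*_0$ whose stem extends $X\uh m$, and a sequence of $0$-moves from the
root to $s_m$. Let $p_m$ be the base of $s_m$. As $m$ tends to infinity, so do the
length of agreement of $\out(p_m)$ with $f$ and that of $\tg(p_m)$ with
$Z\oplus X$.

We define menus $\mu_k$ such that, for almost all $m$, the $k$th fan on the way to
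$s_m$ exists and has menu $\mu_k$. Let $\mu_0$ be the menu of the root, and suppose
that $\mu_k$ is defined. The output of the base of a fan is shorter than the
strings $u_b$ of its menu. So for almost all $m$, the $k$th fan is followed by
another move. If this move uses the index $a$, then the $a$th pair $(u,v)$ of
$\mu_k$ satisfies $u\preceq\out(p_m)$ and $v\preceq\tg(p_m)$. Since $\mu_k$ is
finite, for large $m$ this gives $u\prec f$ and $v\prec Z\oplus X$. Only one index
has $u\prec f$. Call it $a_k$, call its pair $(u^k,v^k)$, and let
$\mu_{k+1}=\mu_k^{a_k}$. This continues the induction.

The sequence $(\mu_k,a_k)_k$ is computable from $f$ alone. The lengths of the
$u^k$ increase strictly, and $|v^k|\geq|u^k|$. So
$Z\oplus X=\bigcup_k v^k$ is computable from $f$.

Now let $n\geq|u^0|$, and take $k$ with $|u^k|\leq n<|u^{k+1}|$. The number
$a=a_k$ is at most the size of $\mu_k$, so $a\leq|u^k|\leq n$. The menu
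$\mu_{k+1}$ is the $a$th entry of $U(a)$, and $f\uh(n+1)$ is a prefix of its
string $u_b$ for some $b\leq n+1$. Thus $f(n)=\psi(\langle n,a,b\rangle)$ for a
fixed partial computable $\psi$. It follows that $\|f(n)\|$ is bounded by a
polynomial in $n$.
\end{proof}

\subsection{Construction}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $c_0$ be the initial condition. Given $c_{2e}$, use (c) to find a node $p_e$ in
its $e$th set of nodes with $|\st(p_e)|\geq e$, and let $c_{2e+1}=c_{2e}[p_e,e]$.
Let $c_{2e+2}$ be the extension of $c_{2e+1}$ given by Lemma~\ref{lem:dense} for
$\Phi_e$.

The stems of the $p_e$ form a chain, and their union $X$ belongs to every $[c_k]$.
So $X$ dominates every $h_e$. The dichotomy follows from Lemma~\ref{lem:dense}.
So does the compressibility of $Z\oplus X$, where for $f\leq_T Z$ we use that $Z$
is compressible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
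Let $Z_0=\emptyset$, and let $Z_{n+1}=Z_n\oplus X_n$, where $X_n$ is given by
Theorem~\ref{thm:cover} for $Z_n$. Let $\mathbf{d}_n$ be the degree of $Z_n$.
Martin's theorem gives $\mathbf{d}'_{n+1}\geq\mathbf{d}''_n$, so the sequence is
strictly increasing. By induction, the degrees below $\mathbf{d}_n$ are exactly
$\mathbf{d}_0,\dots,\mathbf{d}_n$.

The ideal generated by the $Z_n$ satisfies $\dom$, hence $\coh$. The two halves of
a 1-generic set are Turing incomparable, so the ideal contains no 1-generic set
and does not satisfy $\fip$.
\end{proof}

\section{The domination framework}\label{sect:framework}

We shall build the model of the main theorem by adding one set at a time. For this
we need a property which implies array computability and survives each step. Like
the $\omega$-c.e.-jump domination of~\cite{FHMNN}, our property bounds the running
times of partial computations. It does so only on a very sparse set of inputs.

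\subsection{The scale}

We define an increasing $\emptyset'$-computable sequence $n_0<n_1<\cdots$, and
write $N_i$ for the tuple $(n_0,\dots,n_i)$. Let $n_i=i$ for $i\leq2$. For
$i\geq2$, let $n_{i+1}$ be the least number above $n_i$ which bounds the running
times of all halting computations $\Phi^\emptyset_a(N_i)$ with $a\leq n_{i-2}$.
By convention, $n_i$ means $0$ when $i$ is negative.

\begin{lemma}[Growth lemma]\label{lem:growth}\
\begin{itemize}
\item[(i)] For every computable function $r$, $r(n_i)\leq n_{i+1}$ for almost all $i$.
\item[(ii)] $n_{i+1}\leq\beta(n_{i-1})$ for almost all $i$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A fixed program computes $r(n_i)$ from $N_i$, and its index is eventually at
most $n_{i-2}$.

(ii) For $2\leq k\leq i$, the number $n_{k+1}$ is either $n_k+1$ or the running
time of $\Phi^\emptyset_a(N_k)$ for some $a\leq n_{k-2}$. So $n_{i+1}$ can be
computed from a list of $i-1\leq n_{i-2}+1$ items, each of which is a flag or a
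number at most $n_{i-2}$. By the s-m-n theorem there is a computable $r$ such that
some program with index below $r(n_{i-2})$ outputs $n_{i+1}$ on input $0$. Now
apply (i).
\end{proof}

\begin{definition}[Slow set]
A set $Z$ has \emph{delay $j$} if for almost all $i$, every halting computation
$\Phi^Z_a(N_i)$ with $a\leq n_{i-j}$ halts within $n_{i+1}$ steps. A set is
\emph{slow} if it has delay $j$ for some $j\in\omega$.
\end{definition}

The empty set has delay $2$. The delay will grow each time we add a set to the
model, but the scale stays fixed.

\begin{lemma}[Domination lemma]\label{lem:domination}
If $Z$ is slow, then $\beta$ dominates every $Z$-computable function.
\end{lemma}
\begin{proof}
Let $f\leq_T Z$. A fixed program with oracle $Z$ computes $\max_{n\leq n_i}f(n)$
from $N_i$. So for large $i$ and $n_{i-1}\leq n\leq n_i$, we have
$f(n)\leq n_{i+1}\leq\beta(n_{i-1})\leq\beta(n)$.
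\end{proof}

\begin{lemma}[Advice lemma]\label{lem:advice}
Let $Z$ have delay $j$, let $\theta$ be partial $Z$-computable and let $r$ be
computable. For almost all $i$, if $x\leq r(n_{i-j-1})$ and $\theta(x,N_i)$ is
defined, then $\theta(x,N_i)\leq n_{i+1}$.
\end{lemma}
\begin{proof}
An index for $\theta(x,\cdot)$ can be computed from $x$. By
Lemma~\ref{lem:growth}(i), for large $i$ this index is at most $n_{i-j}$ for all
$x\leq r(n_{i-j-1})$.
\end{proof}

\subsection{Queries}

To build a set with delay $J$, we go through the \emph{$J$-queries} in
lexicographic order. These are the pairs $(i,a)$ with $a\leq n_{i-J}$, and $i$ is
called the \emph{stage} of the query. Let $Q_i$ be the number of $J$-queries of
stage at most $i$. It is computable from $i$ and $n_0,\dots,n_{i-J}$, and since
$i\leq n_{i-J}+J$,
\begin{equation}\label{eq:Q}
1\leq Q_i\leq(n_{i-J}+J+1)^2.
\end{equation}

The next lemma comes from counting the bits used in the low basis
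theorem~\cite{JSo} and in Friedberg's jump inversion theorem~\cite{Friedberg}.

\begin{lemma}\label{lem:wkl-dom}
Let $Z$ be slow.
\begin{itemize}
\item[(i)] Every non-empty $\Pi^{0,Z}_1$ class in $2^\omega$ has a member $P$ such
that $Z\oplus P$ is slow.
\item[(ii)] There is a set $X$ such that $Z\oplus X$ is slow and
$Z''\leq_T(Z\oplus X)'$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Z$ have delay $j$, and let $J=j+1$.

(i) At the query $(i,a)$, ask whether $\Phi^{Z\oplus P}_a(N_i)$ diverges for some
$P$ in the current class. If so, keep only these $P$. If not, leave the class
unchanged; by compactness, a $Z$-computable search finds a common bound on the
running times. This bound is obtained by one partial $Z$-computable procedure from
$N_i$ and the answers given so far, which form a string of at most $Q_i$ bits. By
\eqref{eq:Q} and Lemma~\ref{lem:advice}, it is at most $n_{i+1}$ when $i$ is
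large. So $Z\oplus P$ has delay $J$ for any $P$ in the intersection of the
classes.

(ii) We build $X$ by finite extensions. At the query $(i,a)$, ask whether
$\Phi^{Z\oplus\tau}_a(N_i)$ halts within $|\tau|$ steps for some extension $\tau$
of the current string. If so, pass to the least such $\tau$. In both cases, then
append the next bit of $Z''$. The string $\tau$ is obtained by one partial
$Z$-computable procedure from $N_i$ and at most $2Q_i$ bits, so $Z\oplus X$ has
delay $J$ as before. The oracle $Z'\oplus X$ can follow the construction, and so
it computes $Z''$.
\end{proof}

\section{The weakness of $\emo$ over $\omega$-models}\label{sect:em}

\begin{theorem}\label{thm:em}
If $Z$ is slow and $R$ is a $Z$-computable tournament, then there is an infinite
transitive set $G$ such that $Z\oplus G$ is slow.
\end{theorem}

We start from the combinatorics of~\cite{LST} and~\cite{Patey}. There, a
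$\Sigma^0_1$ question is answered either by a finite family of extensions, one of
which leaves an infinite reservoir, or by a partition of the reservoir, one part of
which is infinite. Recording which extension was taken needs far more bits than
Lemma~\ref{lem:advice} allows at the current stage.

We shall therefore ask for a family so rich that one of its usable members causes
no long computation. A negative answer to this stronger question gives a partition
with too many parts. We postpone the choice of a part for a fixed number of stages,
after which Lemma~\ref{lem:advice} applies to it. In the meantime we only keep the
new elements homogeneous for a fraction of the colorings that define the
partition.

\subsection{Large families}

A \emph{coloring} is a function $\chi:\omega\to2$. Given a finite list $\vec\chi$
of colorings and a finite set $E$, let $\hom(E,\vec\chi)$ be the proportion of the
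entries of $\vec\chi$ which are constant on $E$.

\begin{definition}[Largeness]
Let $L\geq1$, and let $\eps>0$ be rational. A family $\Fcal$ of finite sets is
\emph{$(L,\eps)$-large} if for every list $\vec\chi$ of $L$ colorings, some
$E\in\Fcal$ satisfies $\hom(E,\vec\chi)\geq\eps$.
\end{definition}

By repeating lists, we see that an $(L,\eps)$-large family is $(L',\eps)$-large for
every divisor $L'$ of $L$. In particular, every coloring is constant on one of its
members. By compactness, an $(L,\eps)$-large family has a finite $(L,\eps)$-large
subfamily, and largeness of finite families is decidable. If $\Fcal$ is
$Y$-computable, then the lists witnessing that it is not $(L,\eps)$-large form a
$\Pi^{0,Y}_1$ class.

\begin{lemma}[Settling lemma]\label{lem:settling}
Let $\Fcal$ be a finite family of finite sets. Suppose that at the times
$1,2,\dots$ its members may be \emph{marked} or \emph{discarded}, and that each
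member is marked at most $b$ times. Let $r\geq b/\eps$ be a positive integer, and
suppose that the members which are never discarded form an $(rL,2\eps)$-large
family.

Let $t_0=0$. Let $t_{l+1}$ be the least $t>t_l$, if there is one, such that the
members which are neither discarded by time $t$ nor marked during $(t_l,t]$ do not
form an $(L,\eps)$-large family. Then the last $t_l$ to be defined has $l<r$, and
the members which are never discarded and never marked after $t_l$ form an
$(L,\eps)$-large family.
\end{lemma}
\begin{proof}
Suppose that $t_r$ is defined. For $l<r$, let $\vec\chi_l$ be a list of $L$
colorings witnessing the definition of $t_{l+1}$, and let $\vec\chi$ be the
concatenation of these lists. Some $E$ which is never discarded has
$\hom(E,\vec\chi)\geq2\eps$. This $E$ is marked during at most $b$ of the
intervals $(t_l,t_{l+1}]$, and $\hom(E,\vec\chi_l)<\eps$ for every other $l$. So
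$\hom(E,\vec\chi)<\eps+b/r\leq2\eps$, a contradiction.

If $t_l$ is defined and $t_{l+1}$ is not, then the family considered at time $t$ is
$(L,\eps)$-large for every $t>t_l$. Since $\Fcal$ is finite, this family is
eventually the one in the statement.
\end{proof}

\subsection{Conditions with promises}

Fix $Z$ and $R$ as in Theorem~\ref{thm:em}, and a non-principal ultrafilter
$\Ucal$ on $\omega$. Define a coloring $A$ by letting $A(x)=1$ if and only if
$\{y:R(x,y)\}\in\Ucal$.

Consider the sets $P=\bigoplus_s P_s$ such that $P_0=Z$ and
$P_{s+1}(e)=\Phi_e^{P_{\leq s}}(0)$ whenever the right side is defined and less
than $2$. Here $P_{\leq s}=P_0\oplus\dots\oplus P_s$. These sets form a non-empty
$\Pi^{0,Z}_1$ class. By Lemma~\ref{lem:wkl-dom} we can fix one such that
$W=Z\oplus P$ is slow. By the usual argument for PA degrees, $P_{s+1}$ computes a
member of any non-empty $\Pi^{0,P_{\leq s}}_1$ class in $2^\omega$, uniformly in
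$s$ and in an index of the class.

Let $j$ be a delay for $W$, and put
\[
w=j+2,\qquad J=2w.
\]
We shall make $Z\oplus G$ have delay $J$. From now on, queries are $J$-queries.
Let $\rho(0)=1$ and $\rho(d+1)=4\rho(d)^2$, and put
\[
\eps_i=2^{-\rho(Q_{i+w})},\qquad T_i=Q_i\,(Q_i/\eps_i+1).
\]

\begin{definition}[Promise]
A \emph{promise} consists of a non-empty finite list of sets $(Y_\nu)_{\nu\in I}$,
a set $V\subseteq I$, and two integers $p\geq1$ and $d\geq0$. We write $\lambda$
for the uniform probability measure on $I$. Given a set $E$, we let
\[
V(E)=\{\nu\in V:E\subseteq Y_\nu\},\qquad V^\Ucal=\{\nu\in V:Y_\nu\in\Ucal\}.
\]
The promise is \emph{sound} if $\lambda(V^\Ucal)\geq2^{-p}$.
\end{definition}

\begin{definition}[Condition]
A \emph{condition} consists of a finite set $F$, a \emph{reservoir} $X\in\Ucal$
whose elements are above those of $F$, and finitely many sound promises, called
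\emph{pending}. We require that $F\cup E$ be transitive for every transitive
$E\subseteq X$.
\end{definition}

The components of a promise $\pi$ are denoted by $V_\pi$, $p_\pi$, $d_\pi$. They
will change during the construction, but the sets $Y_\nu$ will not.

\subsection{Construction}

The construction depends on a first stage $i_0$, on positive integers $K_i$
computable from $N_i$, and on the choice of certain finite sets. The results of
this subsection hold however these are chosen. We specify them in the next one.

Start with $F=\emptyset$, $X=\omega$ and no promise. Stage $i\geq i_0$ begins by
\emph{redeeming} each promise made at stage $i-w$. This means that we intersect $X$
with all of its sets $Y_\nu$ which belong to $\Ucal$, and that the promise ceases
to be pending. We then treat the queries of stage $i$ in order.

Let $(i,a)$ be the current query, and let $s$ be its position in the list of all
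queries. For each pending promise $\pi$, let
\[
m_\pi=2\rho(d_\pi-1)\,p_\pi .
\]
The query is treated in \emph{rounds}. In each round, let $\Gcal$ be the family of
the non-empty finite transitive sets $E\subseteq X$ such that
\begin{itemize}
\item $\Phi_a^{Z\oplus(F\cup E)}(N_i)$ halts within $\max E$ steps, and
\item $\lambda(V_\pi(E))\geq2^{-m_\pi}$ for every pending promise $\pi$.
\end{itemize}
By induction $X$ and the sets in the promises are $P_{\leq s}$-computable, and
hence so is $\Gcal$.

Suppose first that $\Gcal$ is $(K_i^w,\eps_i)$-large. Let $t$ be least such that
$\Fcal=\{E\in\Gcal:\max E\leq t\}$ is $(K_i^w,\eps_i)$-large. Choose $E\in\Fcal$ on
which $A$ is constant, and call it the \emph{block} of the round. There are two
cases.
\begin{itemize}
\item[(S1)] \emph{Rejection}. Some pending $\pi$ has
$\lambda(V_\pi(E)\cap V_\pi^\Ucal)<2^{-2m_\pi}$. For one such $\pi$, remove
$V_\pi(E)$ from $V_\pi$. Start a new round.
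\item[(S2)] \emph{Acceptance}. There is no such $\pi$. Replace $F$ by $F\cup E$ and
$X$ by
\[
\{y\in X: y>\max E\ \wedge\ (\forall x\in E)[R(x,y)\leftrightarrow A(x)=1]\}.
\]
For each pending $\pi$, replace $(V_\pi,p_\pi,d_\pi)$ by
$(V_\pi(E),2m_\pi,d_\pi-1)$. The query ends.
\end{itemize}
Suppose now that $\Gcal$ is not $(K_i^w,\eps_i)$-large.
\begin{itemize}
\item[(S3)] \emph{Promise}. Use $P_{s+1}$ to get a list $\vec\chi$ of $K_i^w$
colorings such that $\hom(E,\vec\chi)<\eps_i$ for all $E\in\Gcal$. For each pending
$\pi$, replace $(p_\pi,d_\pi)$ by $(2p_\pi,d_\pi-1)$. Then make a new promise, named
$s$, with
\[
I=V=\{0,\dots,K_i^w-1\}\times\{0,1\},\qquad Y_{(l,c)}=\chi_l^{-1}(c),\qquad
p=1,\qquad d=Q_{i+w}.
\]
The query ends.
\end{itemize}
Let $G$ be the union of the successive sets $F$.

\begin{lemma}\label{lem:rounds}
Every query ends with a condition. For each promise, the product $\rho(d)p$ never
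increases. There are at most $T_i$ rounds of stage at most $i$.
\end{lemma}
\begin{proof}
A promise made at stage $i$ is pending during fewer than $Q_{i+w}$ further
queries, so its counter $d$ stays positive. After (S2) the product is
$4\rho(d-1)^2p=\rho(d)p$. After (S3) it is $2\rho(d-1)p=m\leq\rho(d)p$. Hence at
stage $i$, each pending promise satisfies $2p\leq m\leq\rho(Q_{i+w})$.

A rejection through $\pi$ removes measure at least $2^{-m_\pi}$ from $V_\pi$. So
during one query there are at most $2^{m_\pi}\leq1/\eps_i$ of them. At most $Q_i$
promises are pending, and the bound $T_i$ follows.

Together, these rejections remove measure at most $2^{-m_\pi}\leq2^{-2p_\pi}$ from
$V_\pi^\Ucal$. Thus, at the start of every round,
\begin{equation}\label{eq:sound}
\lambda(V^\Ucal_\pi)\geq2^{-p_\pi}-2^{-2p_\pi}\geq2^{-2p_\pi}\geq2^{-m_\pi}.
\end{equation}
So the old promises are sound after (S3). The new one is sound because exactly one
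class of each $\chi_l$ belongs to $\Ucal$. After (S2), soundness is the case
hypothesis.

The reservoir stays in $\Ucal$ by the definitions of $A$ and of redemption. Last,
let $E$ be an accepted block and let $E'$ be a transitive subset of the new
reservoir. As $A$ is constant on $E$, all edges between $E$ and $E'$ have the same
direction. So $E\cup E'$ is a transitive subset of the old reservoir, and
$F\cup E\cup E'$ is transitive.
\end{proof}

\begin{lemma}\label{lem:kept}
Suppose that at the end of some query the finite set is $F$, and some pending
promise has the components $V,p,d$. Then
$\lambda(V(G\setminus F))\geq2^{-\rho(d)p}$.
\end{lemma}
\begin{proof}
Let $V_1\subseteq V$, $p_1$ and $d_1$ be its components when it is redeemed, and
let $\nu\in V_1^\Ucal$. The blocks accepted in the meantime are included in $Y_\nu$,
because $\nu\in V_1$. The later ones are included in $Y_\nu$ because the reservoir
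is. So $V_1^\Ucal\subseteq V(G\setminus F)$. Finally,
$\lambda(V_1^\Ucal)\geq2^{-p_1}$ and $p_1\leq\rho(d_1)p_1\leq\rho(d)p$.
\end{proof}

\begin{lemma}\label{lem:forcing}
The set $G$ is infinite and transitive. If $(i,a)$ is a query with $i\geq i_0$ and
$\Phi_a^{Z\oplus G}(N_i)$ halts, then the query ends by accepting a block $E$, and
the computation halts within $\max E$ steps.
\end{lemma}
\begin{proof}
Transitivity follows from Lemma~\ref{lem:rounds}. Let $a_0$ be a program which
always halts and ignores its oracle. In any round for a query $(i,a_0)$, take a
large $y\in X$ which lies in all the sets $Y_\nu\in\Ucal$ of the pending promises.
By \eqref{eq:sound}, $\{y\}\in\Gcal$, so $\Gcal$ is large. Therefore the query ends
with (S2). This happens for almost all $i$, so $G$ is infinite.

If the query $(i,a)$ accepts a block $E$, then $F\cup E$ is an initial segment of
$G$, and the computation halts within $\max E$ steps.

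Suppose that the query ends with (S3) and that $\Phi_a^{Z\oplus G}(N_i)$ halts. Let
$E$ be a non-empty finite initial segment of $G\setminus F$ whose maximum exceeds
the running time. It is a transitive subset of $X$. Apply Lemma~\ref{lem:kept} at
the end of this query. For each old promise $\pi$, the product $\rho(d)p$ is now
$m_\pi$, so $\lambda(V_\pi(E))\geq2^{-m_\pi}$. Hence $E$ belongs to the family
$\Gcal$ of the last round. For the new promise we get $\lambda(V(E))\geq\eps_i$, so
$\hom(E,\vec\chi)=2\lambda(V(E))\geq\eps_i$. This contradicts the choice of
$\vec\chi$.
\end{proof}

\subsection{Choosing the blocks}

It remains to make the choices so that every block of stage $i$ is included in
$[0,n_{i+1}]$.

The \emph{record} of the construction at a given moment is a finite sequence $H$.
It begins with a \emph{header}, made of $i_0$ and an index for computing $K_i$ from
$N_i$. It then has one \emph{entry} for each completed round. The entry gives the
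stage, the case that occurred, and in addition
\begin{itemize}
\item for (S1), the block and the name of the promise used;
\item for (S2), the block and the value of $A$ on it;
\item for (S3), the set $\{\nu\in I:Y_\nu\in\Ucal\}$ of the new promise, which we
call its \emph{secret}.
\end{itemize}
Let $H^{[k]}$ be the result of erasing from $H$ the secrets of the promises made
at stages greater than $k-w$. If $k'\leq k$, then $H^{[k']}$ can be obtained from
$H^{[k]}$.

Once the other data in the entries are known, a secret is needed only when its
promise is redeemed. So if $H$ is the record before a round of stage $i$, a fixed
program with oracle $W$ can rebuild from $(H^{[i]},N_i)$ the current query and
indices for the reservoir, the promises and $\Gcal$. If $\Gcal$ is large, it can
also find $t$ and $\Fcal$. This program reads the header from its input, so it does
not depend on the header.

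\begin{definition}[Safety]
A record $H$ is \emph{$(k,b)$-safe} if every halting computation
$\Phi^W_e(H^{[k]},N_k)$ with $e\leq b$ halts within $n_{k+1}$ steps.
\end{definition}

\begin{lemma}\label{lem:one-round}
There is a non-decreasing computable function $g$, with $g(b)\geq b$ and
independent of the header, which has the following property. Let $H$ be the record
before a round of stage $i$. Let $2^wT_i\leq b_i\leq\dots\leq b_{i+w-1}$ be integers
whose cubes divide $K_i$. Suppose that $H$ is $(k,g(b_k))$-safe for all
$k\in[i,i+w)$. Then the round can be carried out so that its block, if it has one,
is included in $[0,n_{i+1}]$, and the new record is $(k,b_k)$-safe for all
$k\in[i,i+w)$.
\end{lemma}
\begin{proof}
We shall apply safety at $k$ to three programs, none of which depends on the
header. Each of them has at most $w+1$ numerical parameters, all bounded by
$b_k^3$. By the s-m-n theorem we can choose $g$ so that $g(b)$ bounds the indices
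of these programs for all parameters up to $b^3$.

Suppose that $\Gcal$ is not large. For $k\in[i,i+w)$ the secret of the new promise
is erased at $k$. So the new record $H_+$ is such that $H_+^{[k]}$ can be computed
from $H^{[k]}$, $N_k$ and $k-i$. The first program, with parameters $k-i$ and
$e\leq b_k$, outputs the running time of $\Phi^W_e(H_+^{[k]},N_k)$. As $H$ is
$(k,g(b_k))$-safe, $H_+$ is $(k,b_k)$-safe.

Suppose now that $\Gcal$ is large. The second program computes $t$ from
$(H^{[i]},N_i)$. Hence $t\leq n_{i+1}$, and every member of $\Fcal$ is included in
$[0,n_{i+1}]$.

For each $E\in\Fcal$, there are at most $Q_i+2$ possible entries $\eta$ for this
round with block $E$: one for each pending promise and one for each color. For
$k\in[i,i+w)$, say that $E$ receives a \emph{$k$-mark} at time $t'$ if
$\Phi^W_e(H^{[k]}{}^\frown\eta,N_k)$ halts in exactly $t'$ steps for one of these
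$\eta$ and some $e\leq b_k$. Since $b_k\geq4T_i\geq8Q_i$, the number of $k$-marks
of $E$ is at most $(b_k+1)(Q_i+2)\leq b_k^2$. A $k$-mark is \emph{late} if it is
received after time $n_{k+1}$.

For $i\leq k\leq i+w$, let $\Fcal_k$ be the family of those $E\in\Fcal$ which have
no late $k'$-mark for any $k'\in[i,k)$. We prove by induction that
\[
\Fcal_k\text{ is }\bigl(K_i^{\,i+w-k},\,2^{i-k}\eps_i\bigr)\text{-large}.
\]
This holds for $\Fcal_i=\Fcal$. Assume it for some $k<i+w$. We apply
Lemma~\ref{lem:settling} to $\Fcal$ and the $k$-marks, discarding a member when it
receives a late $k'$-mark with $k'\in[i,k)$. We take
\[
L=K_i^{\,i+w-k-1},\qquad\eps=2^{i-k-1}\eps_i,\qquad r=b_k^3.
\]
We have $\eps\geq2^{-w}\eps_i\geq1/b_k$, so $r\geq b_k^2/\eps$. The members which
are never discarded are those of $\Fcal_k$, and this family is $(rL,2\eps)$-large
because $r$ divides $K_i$. The lemma thus gives a last time $t_l$, with $l<b_k^3$.

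With oracle $W$, the family $\Fcal$, the numbers $L$ and $\eps$, the marks and the
discards can all be computed from $(H^{[k]},N_k)$ and the list $b_i,\dots,b_k$.
Here we use that $n_{k'+1}$ occurs in $N_k$ when $k'<k$. The third program, with
parameters $b_i,\dots,b_k,l$, outputs $t_l$. By safety, $t_l\leq n_{k+1}$.
Therefore $\Fcal_{k+1}$ contains the $(L,\eps)$-large family given by
Lemma~\ref{lem:settling}. This completes the induction.

In particular $\Fcal_{i+w}$ is $(1,2^{-w}\eps_i)$-large, so $A$ is constant on
some $E\in\Fcal_{i+w}$. Take this $E$ as the block. It has no late mark. So
whichever entry the round produces, the new record is $(k,b_k)$-safe for all
$k\in[i,i+w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:em}]
Let $g$ be given by Lemma~\ref{lem:one-round}, and write $g^n$ for its $n$th
iterate. For $u\leq T_k$, put
\[
b(k,u)=g^{\,T_k-u}(2^wT_k),\qquad\text{and let}\qquad K_i=\bigl(b(i+w,0)^3\bigr)!\,.
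\]
The number $b(k,u)$ is non-decreasing in $k$ and non-increasing in $u$. The number
$b(k,0)$ is computed from $Q_k$ and $Q_{k+w}$. Since $J=2w$, \eqref{eq:Q} shows
that it is bounded by a computable function of $n_{k-w}$. For the same reason,
$K_i$ is computable from $N_i$ and bounded by a computable function of $n_i$. Put
an index for this computation in the header.

We next choose $i_0$. For $k\geq i_0$, call a record \emph{old at $k$} if all its
entries have stage at most $k-w$ and all its blocks are included in
$[0,n_{k-w+1}]$. Recall that $k-w+1=k-j-1$. Such a record has at most $T_k$
entries. Its stage numbers and $i_0$ are at most $k\leq n_{k-j-1}+j+1$, the names
of its promises are at most $Q_k$, and each secret is a subset of
$\{0,\dots,K_i^w-1\}\times\{0,1\}$ for some $i\leq k-w$.

Hence there is a computable $r$, independent of $i_0$, such that
$\langle e,H^{[k]}\rangle\leq r(n_{k-j-1})$ whenever $H$ is old at $k$ and
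$e\leq b(k,0)$. Apply Lemma~\ref{lem:advice} to $W$, to $r$, and to the function
mapping $(\langle e,x\rangle,N)$ to the running time of $\Phi^W_e(x,N)$. It shows
that we can choose $i_0$ so large that
\begin{equation}\label{eq:old}
\text{for all $k\geq i_0$, every record which is old at $k$ is $(k,b(k,0))$-safe.}
\end{equation}

We now run the construction and maintain the following invariant. If $u$ rounds
have been completed and the next round has stage $i$, then
\begin{itemize}
\item[1.] each block chosen so far at a stage $i'$ is included in $[0,n_{i'+1}]$;
\item[2.] the record is $(k,b(k,u))$-safe for all $k\in[i,i+w)$.
\end{itemize}
At the start the record is just the header, and the invariant holds by
\eqref{eq:old}.

Assume that it holds after $u$ rounds. By Lemma~\ref{lem:rounds}, $u+1\leq T_i$.
The numbers $b_k=b(k,u+1)$ satisfy $g(b_k)=b(k,u)$ and the other hypotheses of
Lemma~\ref{lem:one-round}. Carry out the round as in that lemma. If the next round
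also has stage $i$, the invariant is preserved. Otherwise it has stage $i+1$, and
we must check item~2 for the additional value $k=i+w$. By item~1 the record is old
at $i+w$, so \eqref{eq:old} applies.

By Lemma~\ref{lem:forcing} and item~1, $G$ is infinite and transitive, and every
halting computation $\Phi_a^{Z\oplus G}(N_i)$ with $i\geq i_0$ and $a\leq n_{i-J}$
halts within $n_{i+1}$ steps. So $Z\oplus G$ has delay $J$.
\end{proof}

\section{Dominating the combined principles}\label{sect:combined}

\subsection{The separation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Using Lemma~\ref{lem:wkl-dom}, Theorem~\ref{thm:em} and dovetailing, build slow
sets $\emptyset=Z_0\leq_T Z_1\leq_T\cdots$ such that for every $n$:
\begin{itemize}
\item each infinite $Z_n$-computable binary tree has a path computable from some
$Z_m$;
\item each $Z_n$-computable tournament has an infinite transitive set computable
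from some $Z_m$;
\item $Z_n''\leq_T Z_m'$ for some $m\geq n$.
\end{itemize}
The ideal generated by these sets satisfies $\wkl$, $\emo$ and $\dom$, hence also
$\coh$. By Lemma~\ref{lem:domination}, it is dominated by $\beta$.
\end{proof}

\begin{corollary}\label{cor:optimal}
Let $h$ be a non-decreasing computable function. The following are equivalent.
\begin{itemize}
\item[(i)] Some $\omega$-model of $\coh\wedge\emo\wedge\wkl$ is dominated by a
function which has a computable approximation changing at most $h(n)$ times at
each $n$.
\item[(ii)] $h$ is unbounded.
\end{itemize}
Moreover, one model works for all unbounded $h$.
\end{corollary}
\begin{proof}
Let $h$ be unbounded, and let $f$ belong to the model of Theorem~\ref{thm:main}.
The function $f^*(m)=\max(\{0\}\cup\{f(n):h(n)\leq m\})$ also belongs to the model.
So $f(n)\leq f^*(h(n))\leq\beta(h(n))$ for almost all $n$, and $\beta\circ h$
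witnesses (i).

Conversely, let $g$ have a computable approximation with a bounded number of
changes. Let $k$ be largest such that the approximation changes at least $k$ times
at infinitely many arguments. These arguments form an infinite c.e.\ set, and at
almost all of them $g$ is the value reached after $k$ changes. So $g$ is computable
on an infinite computable set, and fails to dominate some computable function.
\end{proof}

\subsection{Beyond array computability}

Theorem~\ref{thm:main} excludes pb-generic sets from a model of all three
principles. Theorem~\ref{thm:chain} excludes even 1-generic sets, but only from a
model of $\coh$, and we do not know how to combine the two. The chain itself cannot
be kept when $\wkl$ is added, since every $\omega$-model of $\wkl$ contains Turing
incomparable sets (see~\cite{CGM}).

\begin{question}
Is there an $\omega$-model of $\emo$ with no 1-generic set? Is there one of
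$\coh\wedge\wkl$?
\end{question}

\end{document}
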